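\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,microtype,hyperref}
\newcounter{counter}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{corollary}[counter]{Corollary}
\newtheorem{definition}[counter]{Definition}
\newtheorem{proposition}[counter]{Proposition}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A note on algebraic numbers close to 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mignotte and Waldschmidt bounded $|\alpha-1|$ from below in terms of the degree and the Mahler measure of an algebraic number $\alpha$. We show that their inequality does not have the right order of magnitude, and we find the right one up to a triply logarithmic factor. Among the $\alpha\ne1$ of degree $d$ and Mahler measure at most $e^H$, where $C\log d\le H\le d/C$, the largest value of $-\log|\alpha-1|$ is $\sqrt{dH\ell}\,(\log\ell)^{-1/2+o(1)}$ as $\ell=\log(d/H)\to\infty$. With the same precision we obtain the rate of logarithmic equidistribution at $1$ and the maximal order of vanishing at $1$ of an integer polynomial of given degree and size.
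\end{abstract}

\section{Introduction}
Let $P=a(X-\alpha_1)\cdots(X-\alpha_d)$ be a nonzero polynomial with integer coefficients. We write $\|P\|$ for the maximum of $|P|$ on the unit circle and
$$m(P)=\int_0^1\log|P(e^{2\pi it})|\,dt=\log|a|+\sum_{i=1}^d\log^+|\alpha_i|$$
for its logarithmic Mahler measure, where $\log^+x=\max\{0,\log x\}$. Thus $0\le m(P)\le\log\|P\|$. If $P$ is the minimal polynomial over $\mathbb Z$ of an algebraic number $\alpha$, we put $m(\alpha)=m(P)$, and $h(\alpha)=m(\alpha)/d$ is the height of $\alpha$.

For $\alpha\neq1$, Liouville's inequality gives $-\log|\alpha-1|\le m(\alpha)+d\log2$. Mignotte \cite{Mi} discovered that much more is true if the height is small. Mignotte and Waldschmidt \cite{MW} sharpened his estimate as follows.

\begin{theorem}\label{thm:MW}
Let $\epsilon>0$ and let $\alpha\ne0$ be algebraic of degree $d$ and not a root of unity. If $h(\alpha)$ is small enough in terms of $\epsilon$, then
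$$-\log|\alpha-1|\le(1+\epsilon)\sqrt{d\,m(\alpha)\log d}.$$
\end{theorem}

Bugeaud, Mignotte and Normandin \cite{BMN} lowered the constant $1$, and Dubickas \cite{Du95} replaced it by $\pi/4$. In the other direction, Amoroso \cite{Am96} constructed numbers with $m(\alpha)=O((\log d)^2)$ for which $-\log|\alpha-1|$ is at least of order $\sqrt d$. Further examples are due to Dubickas \cite{Du98}. So the exponent of $d$ in Theorem \ref{thm:MW} is correct. But all examples known to us fall short of the bound by a power of $\log d$, and this leaves the problem of finding the true order of magnitude.

Our two main results show that the answer involves an iterated logarithm. For positive real numbers $N,H$ with $N/H$ large we define
$$\Psi(N,H)=\left(\frac{NH\ell}{\log\ell}\right)^{1/2},\qquad\text{where }\ell=\log(N/H).$$

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $d\ge2$ and $\log d\le H\le d/C$. Let $\alpha\ne1$ be algebraic of degree at most $d$ with $m(\alpha)\le H$, and let $P$ be its minimal polynomial over $\mathbb Z$. Then
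$$\log^+\frac1{|\alpha-1|}+\log|P(1)|\le C\,\Psi(d,H).$$
\end{theorem}

In particular, for numbers with $m(\alpha)\ge\log d$ the factor $1+\epsilon$ in Theorem \ref{thm:MW} can be replaced by $\epsilon$. The next theorem says that almost nothing more can be gained.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $d\ge2$ be an integer, $C\log d\le H\le d/C$ and $\ell=\log(d/H)$. Then there is an algebraic integer $\alpha$ of degree $d$ with $m(\alpha)\le H$ and
$$-\log|\alpha-1|\ge c\,\frac{\Psi(d,H)}{\log\log\ell}.$$
\end{theorem}

For example, if the Mahler measure is bounded by a fixed large power of the degree, then the largest value of $-\log|\alpha-1|$ is $\sqrt d\,(\log d)(\log\log d)^{-1/2+o(1)}$. Two points remain open. We do not know whether the factor $\log\log\ell=\log\log\log(d/H)$ between the two bounds can be removed. We also do not determine the order of magnitude when $H$ is much smaller than $\log d$.

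The same estimates govern the mean of $\log|z-1|$ over the conjugates of $\alpha$. Put $h'(\alpha)=h(\alpha)+\log(2d)/d$. By Corollary 1.8 in \cite{BM} this mean is $O(h'^{1/3}\log(1/h'))$ for small $h'=h'(\alpha)$. Lemma 3.5 in \cite{Fr} bounds it from above with any exponent smaller than $1/2$.

\begin{corollary}\label{cor:equi}
There are absolute constants $c,C>0$ such that every algebraic number $\alpha$ of degree $d\geq 2$ with $h'=h'(\alpha)\le1/C$ satisfies
$$\left|\frac1d\sum_{\sigma:\mathbb Q(\alpha)\to\mathbb C}\log|\sigma(\alpha)-1|\right|\le C\left(\frac{h'\log(1/h')}{\log\log(1/h')}\right)^{1/2}.$$
Conversely, for $d,H,\ell$ as in Theorem \ref{thm:lower} there is an algebraic integer of degree $d$ and height at most $H/d$ for which the mean is at least $c\,\Psi(d,H)/(d\log\log\ell)$.
\end{corollary}

\paragraph{The dual problem.}
Let $R(N,H)$ be the largest order of vanishing at $1$ of a nonzero $F\in\mathbb Z[X]$ with $\deg F\le N$ and $\|F\|\le e^H$. For $2\log N\le H\le N/C$, Siegel's lemma shows that $R(N,H)$ is at least of order $(NH/\ell)^{1/2}$. A classical theorem of Schur shows that it is at most of order $(NH)^{1/2}$. We refer to Bombieri and Vaaler \cite{BV} and Amoroso \cite{Am95} for these bounds and their refinements. We deduce Theorem \ref{thm:lower} from the first half of the following result.

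\begin{theorem}\label{thm:mult}
There are absolute constants $c,C>0$ such that for every integer $N$ and $0<H\le N/C$ we have, with $\ell=\log(N/H)$,
\begin{equation}\label{eq:multUp}R(N,H)\le C\,\frac{NH}{\Psi(N,H)}\,\log\log\ell.\end{equation}
If moreover $H\ge2\log N$, then
\begin{equation}\label{eq:multLow}R(N,H)\ge c\,\frac{NH}{\Psi(N,H)}.\end{equation}
\end{theorem}

\paragraph{Proof strategy.}
We attach to $P$ a weighted sum $S(P)$ of the means of $\log|P|$ over small circles around roots of unity. Since nonzero resultants are at least $1$ in absolute value, the roots of unity other than $1$ can only increase $S(P)$, as long as $P$ does not vanish there. On the other hand, the energy method of Favre and Rivera-Letelier \cite{FRL} bounds $S(P)$ in terms of the energy of the weights. This energy turns out to be a Dirichlet form on the divisibility graph of the integers. We make it small by letting the weight at the roots of order $n$ depend on the double logarithm of the least prime factor of $n$. This gives Theorem \ref{thm:upper}.

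For \eqref{eq:multUp} we show that $S(F)$ cannot be very negative, while every factor $X-1$ of $F$ makes a large negative contribution. It remains to see that the other factors cannot compensate for this. For the cyclotomic factors we achieve it by a second choice of weights. The use of resultants to relate the vanishing of $F$ at different roots of unity goes back to \cite{BV}. The remaining factors are sorted by the height of their roots and estimated by means of the rational function $F(X^2)/F(X)$.

Finally, the box principle turns \eqref{eq:multUp} into a rational function which is small on average over the unit circle and large at $1$. From it we build a polynomial with a root very close to $1$, by rounding coefficients in the manner of Fekete and Szeg\H o \cite{FS}. As in Schefer \cite{Sch}, we arrange for Eisenstein's criterion to apply while keeping control of the value at the given point.

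\paragraph{Organisation of the article}
Section \ref{sec:prep} introduces the sums $S$ and proves three upper bounds for them. Theorem \ref{thm:upper} follows in Section \ref{sec:upper}. Section \ref{sec:mult} contains the proof of \eqref{eq:multUp}, and Section \ref{sec:lower} contains all constructions. The two systems of weights are analysed in the appendices.

\section{Preparation}\label{sec:prep}

\begin{definition}
All constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute. The letter $p$ denotes a prime, $\varphi$ is Euler's function, $\Lambda$ is von Mangoldt's function and $\Phi_n$ is the $n$-th cyclotomic polynomial. We write $\omega_{z,r}$ for the uniform probability measure on the circle of radius $r$ around $z$, and $\omega=\omega_{0,1}$. The open disc bounded by this circle is $D(z,r)$.

Let $K$ be a real number exceeding a sufficiently large absolute constant, and put
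$$L=\log K,\qquad\lambda=\log L,\qquad\delta_n=\frac1{20nK}.$$
A weight is a sequence $w=(w_n)_{n\ge1}$ with $0\le w_n\le2/n$ which vanishes unless $n$ is odd and $n\le K$. For a root of unity $\zeta$ of order $n$ we put $w_\zeta=w_n$ and $\delta_\zeta=\delta_n$. For $P\in\mathbb Z[X]\setminus\{0\}$ we define
$$\nu_w=\sum_\zeta w_\zeta\,\omega_{\zeta,\delta_\zeta},\qquad S_w(P)=\int\log|P|\,d\nu_w,$$
and further
$$U(w)=\sum_n\varphi(n)w_n,\qquad\Delta(w)=\sum_n\varphi(n)w_n\delta_n,\qquad E(w)=2U(w)\Delta(w)-\sum_nw_nS_w(\Phi_n).$$
We call $P$ admissible if it does not vanish at any root of unity of odd order at most $K$.
\end{definition}

Distinct roots of unity of orders $n$ and $k$ have distance at least $4/(nk)$. Hence the closed discs of radius $\delta_\zeta$ around the roots of unity $\zeta$ of order at most $K$ are pairwise disjoint. Moreover, each of them contains no root of unity of order at most $2K$ apart from its centre. We will often use that $S_w(PQ)=S_w(P)+S_w(Q)$ and that
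\begin{equation}\label{eq:mean}\int\log|x-\alpha|\,d\omega_{z,r}(x)=\log\max\{|z-\alpha|,r\}.\end{equation}

\begin{lemma}\label{lem:basic}
Let $w$ be a weight. If $P$ is admissible, then
\begin{equation}\label{eq:S}S_w(P)=\sum_nw_n\log|\Res(\Phi_n,P)|+\sum_{P(\alpha)=0}\ \sum_\zeta w_\zeta\log^+\frac{\delta_\zeta}{|\alpha-\zeta|},\end{equation}
where roots are counted with multiplicity and terms of weight zero are omitted. Moreover, $S_w(P(X^2))\ge S_w(P)\ge0$. For $n\le2K$ we have
\begin{equation}\label{eq:cyc}S_w(\Phi_n)=\sum_{q|n}\Lambda(q)\varphi(n/q)w_{n/q}+\varphi(n)\sum_{q}\Lambda(q)w_{nq}-\varphi(n)w_n\Big(\log(20K)+\sum_{p|n}\frac{\log p}{p-1}\Big).\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{eq:S} follows from \eqref{eq:mean}, and all its terms are nonnegative. Squaring permutes the roots of unity of a given odd order, so $P(X^2)$ is admissible and gives the same first sum as $P$. Given $\alpha$ and $\zeta$, some square root $\beta$ of $\alpha$ satisfies $|\beta+\zeta|\ge1$, and then $|\beta-\zeta|\le|\alpha-\zeta^2|$. So the second sum does not decrease when we pass to $P(X^2)$.

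For $k<n$ we have $\log|\Res(\Phi_k,\Phi_n)|=\varphi(k)\Lambda(n/k)$ if $k|n$, and this logarithm is zero otherwise, see \cite{Ap}. The logarithm of the absolute discriminant of $\Phi_n$ is $\varphi(n)(\log n-\sum_{p|n}\frac{\log p}{p-1})$. Together with \eqref{eq:mean} and the position of the discs this gives \eqref{eq:cyc}.
\end{proof}

In particular, for admissible $P$ the sum $S_w(P)$ increases with $w$, and $S_w(Q)\le S_w(P)$ for every divisor $Q$ of $P$ in $\mathbb Z[X]$.

For compactly supported signed measures of total mass zero with continuous potentials we put $I(\sigma,\sigma')=-\iint\log|x-y|\,d\sigma(x)d\sigma'(y)$ and $I(\sigma)=I(\sigma,\sigma)$. It is classical that $I$ is positive semidefinite, and that every compactly supported Lipschitz function $\phi:\mathbb C\to\mathbb R$ satisfies
\begin{equation}\label{eq:Dir}\Big|\int\phi\,d\sigma\Big|^2\ll I(\sigma)\int_{\mathbb C}|\nabla\phi|^2,\end{equation}
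see for instance \cite{FRL}. As the discs are disjoint, we have $\iint\log|x-y|\,d\nu_wd\nu_w=\sum_nw_nS_w(\Phi_n)$. Since $\nu_w$ has mass $U(w)$ and $\int\log^+|x|\,d\nu_w\le\Delta(w)$, we get
\begin{equation}\label{eq:energy}I(\nu_w-U(w)\omega)\le E(w).\end{equation}

\begin{lemma}\label{lem:hodge}
Let $w$ be a weight and let $P\in\mathbb Z[X]$ be of degree $d\ge1$ without multiple roots. Then
$$S_w(P)\le U(w)m(P)+d\Delta(w)+2+\Big(E(w)\,d\,\big(2m(P)+\log(3dK)\big)\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Let $a$ be the leading coefficient of $P$, let $\epsilon=1/(dK)$ and $\mu=\sum_{P(\alpha)=0}\omega_{\alpha,\epsilon}$. Then $\int\log^+|x|\,d\mu\le m(P)-\log|a|+d\epsilon$. The discriminant of $P$ is a nonzero integer, so \eqref{eq:mean} gives
$$\iint\log|x-y|\,d\mu\,d\mu\ge d\log\epsilon-(2d-2)\log|a|.$$
Hence $I(\mu-d\omega)\le2dm(P)+d\log(1/\epsilon)+2d^2\epsilon\le d(2m(P)+\log(3dK))$. With $U=U(w)$ we have, again by \eqref{eq:mean},
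\begin{align*}S_w(P)&\le U\log|a|+\iint\log|x-y|\,d\mu\,d\nu_w\\
&=U\log|a|+U\int\log^+|x|\,d\mu+d\int\log^+|x|\,d\nu_w-I(\mu-d\omega,\nu_w-U\omega).\end{align*}
We conclude by the Cauchy--Schwarz inequality, \eqref{eq:energy} and $Ud\epsilon\le2$.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $w$ be a weight. Let $A,B\in\mathbb Z[X]\setminus\{0\}$ be of degree at most $N$, without common root, and such that $\int\log\max\{|A|,|B|\}\,d\omega\le H$. Then
$$\int\log\max\{|A|,|B|\}\,d\nu_w\le U(w)H+N\Delta(w)+(2NHE(w))^{1/2}.$$
\end{lemma}

\begin{proof}
This is clear if $A$ and $B$ are constant, so assume that $A/B$ is not constant. For large $k$ no root of the irreducible polynomial $X^k-2$ is a critical value of $A/B$. Then $P_k=A^k-2B^k$ is not constant and has no multiple roots. Its degree is at most $kN$ and $m(P_k)\le kH+\log3$. By Lemma \ref{lem:hodge}, $\limsup_kS_w(P_k)/k$ is at most the right hand side of the claim.

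The subharmonic functions $\frac1k\log|P_k|$ are locally uniformly bounded from above. Outside the null set $|A|=|B|$ they converge to the continuous function $u=\log\max\{|A|,|B|\}$. By the compactness theorem for subharmonic functions, Theorem 4.1.9 in \cite{Ho}, they converge to $u$ in $L^1_{\mathrm{loc}}$. The mean of a subharmonic function over a circle is at least its mean over any annulus having this circle as outer boundary. Letting first $k\to\infty$ and then the width of the annuli tend to zero, we obtain $\liminf_kS_w(P_k)/k\ge\int u\,d\nu_w$.
\end{proof}

The next bound is useful when $m(P)$ is smaller than $\log d$. Up to normalisation, the auxiliary function in its proof is the logarithm of the Vandermonde determinant of $1,z,z^2,\dots$. Determinants of this kind are the tool of \cite{MW} and \cite{Du95}.

\begin{lemma}\label{lem:fejer}
Let $1\le J\le K$ and let $w$ be a weight with $w_n=0$ for $n>J$. If $P\in\mathbb Z[X]$ does not vanish at any root of unity of order at most $2J$, then
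$$S_w(P)\ll J\,m(P)+\frac{L}{J}\deg P.$$
\end{lemma}

\begin{proof}
Let $M=\lceil2J\rceil\le3J$ and
$$f(z)=\sum_{k<M}\Big(1-\frac kM\Big)\log|1-z^k|=\sum_{n<M}c_n\log|\Phi_n(z)|.$$
All $c_n$ are nonnegative, $c_n\ge\frac12\lfloor\frac M{2n}\rfloor\ge\frac J{4n}$ for $n\le J$, and $b=\sum c_n\varphi(n)=(M^2-1)/6$.

Put $\rho=1-1/M$. For $|x|=1$ we have $|1-x|\le\rho^{-1/2}|1-\rho x|$. Also $\sum_{1\le k<M}(1-k/M)\Re(x^k)\ge-1/2$, as the Fej\'er kernel is nonnegative. So for $|z|=1$ we find
$$f(z)\le\frac14-\sum_{j\ge1}\frac{\rho^j}j\sum_{k<M}\Big(1-\frac kM\Big)\Re(z^{jk})\le\frac14+\frac12\log M\le\log M.$$
By the maximum principle, $f(z)\le\log M+b\log^+|z|$ for all $z\in\mathbb C$.

Let $\zeta$ be of order $n\le J$. On the circle $|z-\zeta|=e\delta_n$ we have $f(z)\le\log M+be\delta_n\le\log M+c_n$. Since $f(z)-c_n\log|z-\zeta|$ is subharmonic, it follows that $f(z)\le\log M+c_n\log(|z-\zeta|/\delta_n)$ inside this circle. As $\frac J8w_n\le c_n$ and the discs $D(\zeta,\delta_\zeta)$ are disjoint, every root $\alpha$ of $P$ satisfies
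$$f(\alpha)+\frac J8\sum_\zeta w_\zeta\log^+\frac{\delta_\zeta}{|\alpha-\zeta|}\le\log M+b\log^+|\alpha|.$$
We sum over the roots and add $b\log|a|$, where $a$ is the leading coefficient of $P$. The terms $f(\alpha)$ then give $\sum_nc_n\log|\Res(\Phi_n,P)|$, and all these resultants are nonzero integers. Formula \eqref{eq:S} holds for $P$, because $P(\zeta)\ne0$ whenever $w_\zeta\ne0$. Therefore $\frac J8S_w(P)\le\deg P\cdot\log M+b\,m(P)$.
\end{proof}

We now introduce the weights that we use. For odd $1<n\le K$ let $\theta(n)$ be the logarithm of the least prime factor of $n$, and let $\theta(1)=L$. For odd $n\le K$ we put
$$g_n=\frac{1+\log\theta(n)}\lambda,\qquad v_n=\frac{g_n}n,$$
and $g_n=v_n=0$ for all other $n$. Then $v$ is a weight and $v_1\ge1$. Let $v^*$ be the restriction of $v$ to the $n$ with $n>K/\lambda$ and $\theta(n)>\lambda^4$. The following two lemmas are proved in the appendices.

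\begin{lemma}\label{lem:v}
We have
$$U(v)\ll\frac K\lambda,\quad\Delta(v)\ll\frac L{\lambda K},\quad E(v)\ll\frac L\lambda,\qquad U(v^*)\ll\frac K{\lambda^4},\quad\Delta(v^*)\ll\frac1K,\quad E(v^*)\ll\frac L{\lambda^3}.$$
\end{lemma}

\begin{lemma}\label{lem:w}
There is a weight $w$ with $w_n\le1/n$ and $w_n\ll v_n$ for all $n$ such that
$$S_w(\Phi_1)\le-\frac L{20\lambda},\qquad\sum_{2\le n\le K}\frac{\max\{0,S_w(\Phi_n)\}^2}{\varphi(n)}\ll\frac L{\lambda^2},$$
and $S_w(\Phi_n)\ll\varphi(n)L/K$ for $K<n\le2K$.
\end{lemma}

\section{Proof of Theorem \ref{thm:upper}.}\label{sec:upper}
Given $N,H$ with $N/H$ large, from now on we let $K$ be the large solution of $K^2=L\lambda N/H$. Then $L\asymp\ell$, $\lambda\asymp\log\ell$, $\log\lambda\asymp\log\log\ell$ and
\begin{equation}\label{eq:K}\frac{HK}\lambda=\frac{NL}K=\Big(\frac{NHL}\lambda\Big)^{1/2}\asymp\Psi,\qquad\text{where }\Psi=\Psi(N,H).\end{equation}

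Take $N=d$. Then $K\le d$, so $\log(3dK)\ll H\le\Psi$. If $\alpha$ is a root of unity of order at most $K$, then $|\alpha-1|\ge4/K$ and $|P(1)|\le K$, and we are done. Otherwise $P$ is admissible. Keeping only terms with $\zeta=1$ in \eqref{eq:S}, we get
$$\log^+\frac1{|\alpha-1|}+\log|P(1)|\le S_v(P)+\log(20K).$$
By Lemmas \ref{lem:hodge} and \ref{lem:v} we have
$$S_v(P)\ll\frac{HK}\lambda+\frac{dL}{\lambda K}+1+\Big(\frac{dHL}\lambda\Big)^{1/2}\ll\Psi.$$
This proves the theorem.\qed

\section{Proof of the upper bound in Theorem \ref{thm:mult}.}\label{sec:mult}
In this section $F\in\mathbb Z[X]\setminus\{0\}$ satisfies $\deg F\le N$ and $\|F\|\le e^H$. We may assume that $F$ is primitive. Let $K$ be as in \eqref{eq:K}, let $w$ be the weight from Lemma \ref{lem:w}, and write
\begin{equation}\label{eq:fact}F=Q\prod_{n\le2K}\Phi_n^{e_n},\end{equation}
where $Q\in\mathbb Z[X]$ does not vanish at any root of unity of order at most $2K$. We have to bound $e_1$. There are three steps: we bound $S_w(Q)$ from above, then the multiplicities $e_n$ in mean square, and then $S_w(F)$ from below.

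For $P\in\mathbb Z[X]\setminus\{0\}$ and $t>0$, let $P_t$ be the primitive divisor of $P$ with positive leading coefficient which collects, with multiplicity, all roots of height in $(t,2t]$. It is admissible.

\begin{lemma}\label{lem:window}
For every $t>0$ we have $S_v(F_t)\ll\Psi$ and $S_{v^*}(F_t)\ll\Psi/\lambda$.
\end{lemma}

\begin{proof}
Let $G$ be a primitive greatest common divisor of $F(X^2)$ and $F$, and put $A=F(X^2)/G$ and $B=F/G$. These are integer polynomials of degree at most $2N$ without common root, and
$$\int\log\max\{|A|,|B|\}\,d\omega\le H-m(G)\le H.$$
A root of unity $\zeta$ of odd order is conjugate to $\zeta^2$, so it has the same multiplicity in $F$ and in $F(X^2)$. Hence $A$ is admissible.

Let $S$ be $S_v$ or $S_{v^*}$. Taking a square root halves the height, and so $F_t(X^2)=A_{t/2}G_{t/2}$. This divides $A_{t/2}F_{t/2}$. By Lemma \ref{lem:basic} we obtain
$$S(F_t)\le S(F_t(X^2))\le S(A_{t/2})+S(F_{t/2}).$$
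We iterate this inequality. Since $F_{t/2^j}=1$ for large $j$, we find $S(F_t)\le\sum_{j\ge1}S(A_{t/2^j})\le S(A)$. Now Lemmas \ref{lem:pencil} and \ref{lem:v} together with \eqref{eq:K} give $S_v(A)\ll\Psi$ and $S_{v^*}(A)\ll\Psi/\lambda$.
\end{proof}

\begin{proposition}\label{pr:Q}
We have $S_w(Q)\ll\Psi\log\lambda$.
\end{proposition}

\begin{proof}
As $Q$ is admissible, it is enough to bound $S_v(Q)$. We split $v=v'+v''+v^*$, where $v'$ is the restriction of $v$ to $n\le K/\lambda$. On the support of $v''$ we have $\theta(n)\le\lambda^4$ and hence $v''_n\ll(\log\lambda)/(\lambda n)$. Lemma \ref{lem:fejer} with $J=K$, applied to a multiple of $v''$, gives
$$S_{v''}(Q)\ll\frac{\log\lambda}\lambda\Big(KH+\frac{NL}K\Big)\ll\Psi\log\lambda.$$

For $v'$ and $v^*$ we sort the irreducible factors of $Q$ by the height of their roots. Put $\eta=H/N=L\lambda/K^2$. The product of the factors of height at most $\eta/\lambda$ has logarithmic Mahler measure at most $H/\lambda$. By Lemma \ref{lem:fejer} with $J=K$ it contributes $O(\Psi)$ to both $S_{v'}(Q)$ and $S_{v^*}(Q)$.

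Consider $v'$. The interval $(\eta/\lambda,\eta\lambda]$ is covered by $O(\log\lambda)$ intervals $(t,2t]$. By Lemma \ref{lem:window} the factors with height in this range contribute $O(\Psi\log\lambda)$. The product of the factors of height greater than $\eta\lambda$ has degree at most $N/\lambda$. By Lemma \ref{lem:fejer} with $J=K/\lambda$ it contributes $O(HK/\lambda+NL/K)=O(\Psi)$.

Now consider $v^*$. The interval $(\eta/\lambda,\eta L^6]$ is covered by $O(\lambda)$ intervals $(t,2t]$. By Lemma \ref{lem:window} the corresponding factors contribute $O(\Psi)$. Finally, let $P$ be an irreducible factor of degree $n$ and height greater than $\eta L^6$, so that
\begin{equation}\label{eq:deg}n\le m(P)K^2L^{-7}.\end{equation}
We claim that $\log(3nK)\ll L^4m(P)$. By Dobrowolski's theorem \cite{Do}, an algebraic number of degree $n$ and positive height has logarithmic Mahler measure $\gg(\log2n)^{-3}$. This proves the claim if $n\le K^4$. If $n>K^4$, then \eqref{eq:deg} gives $m(P)\ge\sqrt n$, and the claim holds as well. So Lemmas \ref{lem:hodge} and \ref{lem:v} and \eqref{eq:deg} yield
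$$S_{v^*}(P)\ll\frac{K}{\lambda^4}m(P)+\frac nK+L^4m(P)+\big(L^5n\,m(P)\big)^{1/2}\ll\frac K\lambda m(P).$$
The sum over all such factors, counted with multiplicity, is $O(HK/\lambda)=O(\Psi)$.
\end{proof}

For the other two steps we localise on the unit circle. A dyadic arc $I$ is the image of an interval $[j2^{-k},(j+1)2^{-k})\subseteq[0,1)$ under $t\mapsto e^{2\pi it}$. We put $|I|=\omega(I)$ and $\gamma_I=\inf_I(H-\log|F|)$. The function $H-\log|F|$ is nonnegative on the unit circle and has mean at most $H$. So every family of disjoint dyadic arcs satisfies
\begin{equation}\label{eq:gamma}\sum_I\gamma_I|I|\le H.\end{equation}
We use the Calder\'on--Zygmund decomposition in the following form. Let $\mu$ be a finitely supported positive measure on the unit circle of mass at most $T$. Then the maximal dyadic arcs with $\mu(I)>T|I|$ are disjoint, cover the support of $\mu$ and satisfy $\mu(I)\le2T|I|$. We call them the arcs of $\mu$ at level $T$.

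\begin{lemma}\label{lem:local}
Let $I$ be a dyadic arc. Then $F$ has at most $\gamma_I+40N|I|$ roots in $I$, counted with multiplicity. Moreover, let $\nu$ be a positive measure of mass $M>0$ supported within distance $|I|$ of $I$, such that $\nu(D(z,s))\ll Ks$ for all $z$ and $s$. Then
$$\int(H-\log|F|)\,d\nu\le O\Big(M\,(\gamma_I+N|I|)\log\Big(e+\frac{K|I|}M\Big)\Big).$$
\end{lemma}

\begin{proof}
Let $x$ be a point of the closure of $I$ at which $\gamma_I$ is attained, and let $r=40|I|$. Since $|F(z)|\le e^H\max\{1,|z|\}^N$, the function $f=H+Nr-\log|F|$ is nonnegative on $D(x,r)$. We have $f(x)=\gamma_I+40N|I|$. By the Poisson--Jensen formula,
$$f(z)=f_0(z)+\sum_\alpha\Gamma(z,\alpha).$$
Here $f_0$ is harmonic and nonnegative, $\alpha$ runs over the roots of $F$ in $D(x,r)$, and $\Gamma\ge0$ is the Green function of this disc. It satisfies $\Gamma(x,\alpha)=\log(r/|\alpha-x|)$ and $\Gamma(z,\alpha)\le\log(2r/|z-\alpha|)$. For $\alpha\in I$ we have $\Gamma(x,\alpha)\ge1$, which proves the first claim.

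The measure $\nu$ is supported in $D(x,r/4)$. By Harnack's inequality, $f_0$ and the terms with $|\alpha-x|\ge r/2$ are there at most three times their values at $x$. If $|\alpha-x|<r/2$, then $\Gamma(x,\alpha)\ge\log2$ and
$$\int\Gamma(z,\alpha)\,d\nu(z)\le\int_0^{2r}\nu(D(\alpha,s))\frac{ds}s\ll\int_0^{2r}\min\{M,Ks\}\frac{ds}s\ll M\log\Big(e+\frac{K|I|}M\Big).$$
Hence $\int f\,d\nu\ll Mf(x)\log(e+K|I|/M)$, and we conclude since $H-\log|F|\le f$.
\end{proof}

For more on inequalities of the following type, see Totik and Varj\'u \cite{TV}.

\begin{lemma}\label{lem:squares}
We have $\sum_{n\le 2K}\varphi(n)e_n^2\le320NH$.
\end{lemma}

\begin{proof}
Let $\mu$ count the roots of $F$ on the unit circle with multiplicity, and consider its arcs at level $80N$. By Lemma \ref{lem:local} each of them has $\mu(I)\le\gamma_I+\mu(I)/2$. So \eqref{eq:gamma} gives
$$\sum_n\varphi(n)e_n^2\le\sum_I\mu(I)^2\le\sum_I2\gamma_I\cdot160N|I|\le320NH.\qedhere$$
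\end{proof}

\begin{proposition}\label{pr:F}
We have $S_w(F)\ge-O(\Psi\log\lambda)$.
\end{proposition}

\begin{proof}
Let $\mu$ be the measure with mass $w_\zeta$ at each root of unity $\zeta$. Its total mass is $O(K/\lambda)$. We consider its arcs $I$ at level $T=C_0K/\lambda$, where $C_0$ is a large absolute constant. As $K$ is large, we have $T\le K$.

First we bound $\Sigma=\sum_I|I|^2$. The function $\phi(z)=\max_I\max\{0,|I|-\mathrm{dist}(z,I)\}$ is $1$-Lipschitz and is at least $|I|$ on $I$. Its support has area $O(\Sigma)$, and $\int\phi\,d\omega\ll\Sigma$. Using \eqref{eq:Dir} and \eqref{eq:energy} we find
$$T\Sigma\le\int\phi\,d\mu\ll\sum_\zeta v_\zeta\phi(\zeta)\le\int\phi\,d\nu_v+\Delta(v)\ll U(v)\Sigma+(E(v)\Sigma)^{1/2}+\Delta(v).$$
The implied constants here do not depend on $C_0$. So we can fix $C_0$ such that the term $U(v)\Sigma$ is absorbed by the left hand side. By Lemma \ref{lem:v} we get
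\begin{equation}\label{eq:Sigma}T^2\Sigma\ll E(v)+T\Delta(v)\ll L/\lambda.\end{equation}

Next we shrink the circles. For $w_\zeta>0$ let $\delta'_\zeta=w_\zeta/(20K)\le\delta_\zeta$, and put $\nu_I=\sum_{\zeta\in I}w_\zeta\,\omega_{\zeta,\delta'_\zeta}$. By \eqref{eq:mean} we have $S_w(F)\ge\sum_I\int\log|F|\,d\nu_I$. The mass of $\nu_I$ lies between $T|I|$ and $2T|I|$. In particular $\delta'_\zeta\le|I|/10$ for $\zeta\in I$.

We check that $\nu_I(D(z,s))\ll Ks$. The measure $\nu_I$ is $10K/\pi$ times arc length on circles which bound disjoint discs centred on the unit circle. Those of radius at most $s$ which meet $D(z,s)$ lie in $D(z,3s)$, so their radii sum to $O(s)$. At most nine of the larger ones meet $D(z,s)$, and each has length at most $2\pi s$ inside it.

Thus Lemma \ref{lem:local} applies to each $\nu_I$. With \eqref{eq:gamma} and \eqref{eq:Sigma} we see that $-S_w(F)$ is at most a constant multiple of
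$$\log\lambda\sum_IT|I|\,(\gamma_I+N|I|)\le(TH+NT\Sigma)\log\lambda\ll\Big(\frac{HK}\lambda+\frac{NL}K\Big)\log\lambda\ll\Psi\log\lambda.\qedhere$$
\end{proof}

\begin{proof}[Proof of \eqref{eq:multUp}]
By Lemmas \ref{lem:w} and \ref{lem:squares}, the Cauchy--Schwarz inequality and $\sum\varphi(n)e_n\le N$, we have
$$\sum_{2\le n\le2K}e_n\max\{0,S_w(\Phi_n)\}\ll\frac{(NHL)^{1/2}}\lambda+\frac{NL}K\ll\Psi.$$
Now \eqref{eq:fact} and Propositions \ref{pr:Q} and \ref{pr:F} give
$$\frac{e_1L}{20\lambda}\le-e_1S_w(\Phi_1)=S_w(Q)-S_w(F)+\sum_{2\le n\le2K}e_nS_w(\Phi_n)\le O(\Psi\log\lambda).$$
As $\Psi\lambda/L\asymp NH/\Psi$ and $\log\lambda\asymp\log\log\ell$, this is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:equi}.}\label{sec:lower}
We first construct a rational function which is large at $1$, and then irreducible polynomials. The first step also completes the proof of Theorem \ref{thm:mult}.

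\begin{lemma}\label{lem:box}
Let $N\ge2$ be an integer, $H\ge2\log N$ and $R=R(N,H)$. Then there are $A,B\in\mathbb Z[X]\setminus\{0\}$ of degree less than $N$ and without common root such that
$$\int\log\max\{|A|,|B|\}\,d\omega\le H\qquad\text{and}\qquad\log|2A(1)|\ge\frac{NH}{2(R+1)}.$$
\end{lemma}

\begin{proof}
There are at least $(e^H/N)^N\ge e^{NH/2}$ polynomials of degree less than $N$ with integer coefficients in $[0,e^H/N]$. The difference of any two has norm at most $e^H$. So each of them is determined by its first $R+1$ Taylor coefficients at $1$. Hence there are an index $0\le r\le R$ and an integer $y\ge\exp(NH/(2R+2))$ with the following property: some $y$ of these polynomials have the same Taylor coefficients of order less than $r$ and pairwise distinct coefficients of order $r$. Note that $y\ge2$.

Among these $y$ coefficients, the largest distance is at least $y-1$ times the smallest one. Let $F_1$ and $F_2$ be the corresponding differences of polynomials. Both vanish at $1$ to order exactly $r$, and $|(F_1/F_2)(1)|\ge y-1\ge y/2$. Let $G$ be a primitive greatest common divisor of $F_1$ and $F_2$, and put $A=F_1/G$ and $B=F_2/G$. Then $B(1)$ is a nonzero integer, so $|A(1)|\ge y/2$. The integral is at most $H-m(G)\le H$.
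\end{proof}

\begin{proof}[Proof of \eqref{eq:multLow}]
Take $A,B$ from Lemma \ref{lem:box}. For every $n$, one of $\Res(\Phi_n,A)$ and $\Res(\Phi_n,B)$ is a nonzero integer. By \eqref{eq:mean}, the roots of unity of each order therefore make a nonnegative contribution to $\int\log\max\{|A|,|B|\}\,d\nu_v$, and $\zeta=1$ contributes at least $\log|A(1)|$. So Lemmas \ref{lem:pencil} and \ref{lem:v} give $NH/(R+1)\ll\Psi$. Since $R\ge1$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:eis}
Let $d\geq 2$ and let $A,B\in\mathbb Z[X]\setminus\{0\}$ be of degree less than $d/2$ and without common root. Suppose that $A(1)\ne0$ and $\int\log\max\{|A|,|B|\}\,d\omega\le H$. Then there are monic irreducible $P,\tilde P\in\mathbb Z[X]$ of degree $d$ with $m(P),m(\tilde P)\le H+\log(19d)$, such that $|\tilde P(1)|\ge|A(1)|$ and $P$ has a root $\alpha$ with $|\alpha-1|\le d/|A(1)|$.
\end{lemma}

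\begin{proof}
Let $k$ be the degree and $a$ the leading coefficient of $A$. The real polynomial
$$T=\Big(\frac{X^{d-k}-1}a-\frac1{A(1)}\Big)A$$
is monic of degree $d$ and has $T(1)=-1$. Therefore $T=X^d-2+4(X-1)W$ with $W\in\mathbb R[X]$ of degree at most $d-2$. As $A$ and $B$ are coprime, we can write $W=AW_1+BW_2$ with real polynomials satisfying $\deg W_2<k$ and $\deg W_1\le d-2-k$. Round the coefficients of $W_1$ and $W_2$ to nearest integers, call the results $V_1$ and $V_2$, and put
$$P_0=X^d-2+4(X-1)(AV_1+BV_2).$$
On the unit circle we have $|T|\le3|A|$ and $|V_i-W_i|\le d/2$, and hence $|P_0|\le(3+8d)\max\{|A|,|B|\}$.

Let $\tilde P=P_0+4A$ and $P=P_0\pm4(X-1)A$, with the sign chosen so that $|P'(1)|\ge4|A(1)|$. Both are monic of degree $d$ and congruent to $X^d-2$ modulo $4$, so they are irreducible by Eisenstein's criterion. Both are at most $19d\max\{|A|,|B|\}$ in absolute value on the unit circle, which bounds their Mahler measures. We have $\tilde P(1)=4A(1)-1$ and $P(1)=-1$. Finally, the identity $P'(1)/P(1)=\sum_{P(\alpha)=0}1/(1-\alpha)$ provides the required root.
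\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:equi}]
If $C$ is large, then Lemma \ref{lem:box} and \eqref{eq:multUp} apply to the pair $(\lfloor d/2\rfloor,H/2)$. They give polynomials $A,B$ which satisfy the assumptions of Lemma \ref{lem:eis} with $H/2$ in place of $H$, and for which
$$\log|2A(1)|\gg\frac{\Psi(d,H)}{\log\log\ell}\ge\sqrt d.$$
The resulting $P$ and $\tilde P$ have logarithmic Mahler measure at most $H/2+\log(19d)\le H$. The root $\alpha$ of $P$ satisfies $-\log|\alpha-1|\ge\log|2A(1)|-\log(2d)$. As $d$ is large, this proves Theorem \ref{thm:lower}.

If a number of degree $d$ has minimal polynomial $Q$ with leading coefficient $a$, then the mean in Corollary \ref{cor:equi} equals $(\log|Q(1)|-\log|a|)/d$. So a root of $\tilde P$ proves the second part of the corollary. In the first part, the mean is at least $-h(\alpha)$, and it is at most $C\Psi(d,dh')/d$ by Theorem \ref{thm:upper} with $H=dh'$.
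\end{proof}

\appendix
\section{Weights of small energy}
We use Mertens' estimates and the upper bound sieve, see Chapters 2 and 3 in \cite{MV}. The sieve shows that for $2\le y\le K$ only $O(K/\log y)$ integers $n\le K$ are free of prime factors up to $y$. By Mertens' product formula, the sum of $1/\varphi(n)$ over all $n\le K$ with least prime factor $p$ is
$$\ll\frac1p\prod_{p<p'\le K}\Big(1+\frac{p'}{(p'-1)^2}\Big)\ll\frac L{p\log p}.$$
Summing over odd $n\le K$ we therefore have
\begin{equation}\label{eq:g2}\sum_n\frac{g_n^2}{\varphi(n)}\ll1+\frac L{\lambda^2}\sum_{p>2}\frac{(1+\log\log p)^2}{p\log p}\ll\frac L{\lambda^2}\end{equation}
and
\begin{equation}\label{eq:theta}\sum_n\frac{\theta(n)}{\varphi(n)}\ll L+L\sum_{p\le K}\frac1p\ll L\lambda.\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:v}]
For every integer $i\ge0$ there are $O(Ke^{-i})$ odd $n\le K$ with $\theta(n)>e^i$. Hence $U(v)\le\sum g_n\ll K/\lambda$. Since $g_n\le\lambda g_n^2$, we get $\Delta(v)\ll L/(\lambda K)$ from \eqref{eq:g2}.

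Put $\pi_n=\varphi(n)/n^2$. In the following double sums, $n$ and $q$ are odd with $nq\le K$. By \eqref{eq:cyc} we have
$$-\sum_nv_nS_v(\Phi_n)=\sum_n\pi_ng_n^2\Big(\log(20K)+\sum_{p|n}\frac{\log p}{p-1}\Big)-2\sum_{n,q}\frac{\Lambda(q)}q\pi_ng_ng_{nq}.$$
We insert $-2g_ng_{nq}=(g_n-g_{nq})^2-g_n^2-g_{nq}^2$ and use
$$\sum_{q\le K/n,\ q\text{ odd}}\frac{\Lambda(q)}q=\log\frac Kn+O(1),\qquad\sum_{q|n}\frac{\Lambda(q)}q\pi_{n/q}=\pi_n\Big(\log n+\sum_{p|n}\frac{\log p}{p-1}\Big).$$
The main terms cancel, and we are left with
$$-\sum_nv_nS_v(\Phi_n)=\sum_{n,q}\frac{\Lambda(q)}q\pi_n(g_n-g_{nq})^2+O\Big(\sum_n\pi_ng_n^2\Big).$$
If $q$ is a power of $p$, then $g_n-g_{nq}=\lambda^{-1}\log^+(\theta(n)/\log p)$. Grouping the primes into the ranges $2^{-i-1}\theta(n)<\log p\le2^{-i}\theta(n)$, we see that
$$\sum_p\frac{\log p}{p-1}\Big(\log^+\frac{\theta(n)}{\log p}\Big)^2\ll\sum_{i\ge0}(i+1)^22^{-i}\theta(n)\ll\theta(n).$$
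So the double sum is $O(L/\lambda)$ by \eqref{eq:theta}. With \eqref{eq:g2} and $U(v)\Delta(v)\ll L/\lambda^2$ we obtain $E(v)\ll L/\lambda$.

The support of $v^*$ has $O(K/\lambda^4)$ elements, all greater than $K/\lambda$. So $U(v^*)\ll K/\lambda^4$, and the sum of $1/n$ over the support is $O(\lambda^{-3})$. This gives $\Delta(v^*)\ll1/K$. Dropping the first two sums in \eqref{eq:cyc}, which are nonnegative, we find $E(v^*)\ll1+L\lambda^{-3}\ll L/\lambda^3$.
\end{proof}

\section{Weights adapted to the cyclotomic polynomials}
Let $\mathcal N$ be the set of odd squarefree $n\le K$. For a function $f$ on $\mathcal N$ and $n\in\mathcal N$ we define
$$\mathcal Lf(n)=\sum_{p|n}f(n/p)\log p+\sum_{p\le K/n,\ p\nmid2n}\frac{\log p}{p-1}f(np)-Lf(n).$$
For $0<t\le1$ we put $\rho_t(n)=\prod_{p|n}(1-p^{-t})$ and $\tau_t(n)=\rho_t(n)(n/K)^t$.

\begin{lemma}\label{lem:ode}
Uniformly on $\mathcal N$ and for $0<t\le1$ we have
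$$\mathcal L\rho_t\le\partial_t\rho_t+\frac{\tau_t-\rho_t}t+O(\rho_t),\qquad\mathcal L\tau_t\le\partial_t\tau_t-L\tau_t+\frac{\rho_t-\tau_t}t+O(\rho_t).$$
\end{lemma}

\begin{proof}
Fix $n\in\mathcal N$, and put $x=K/n$ and $D=\sum_{p|n}\frac{\log p}{p^t-1}$. At $n$ we have $\partial_t\rho_t=D\rho_t$ and $\partial_t\tau_t=(D-\log x)\tau_t$. For a nonnegative increasing smooth function $\psi$ on $[1,x]$, Mertens' estimate and partial summation give
$$\sum_{p\le x}\frac{\log p}{p-1}\psi(p)=\int_1^x\psi(y)\frac{dy}y+O(\psi(x)).$$
For $p|n$ we have $\rho_t(n/p)=\rho_t(n)(1+\frac1{p^t-1})$ and $\tau_t(n/p)=\tau_t(n)/(p^t-1)$. For $p\nmid n$ we have $\rho_t(np)=\rho_t(n)(1-p^{-t})$ and $\tau_t(np)=\tau_t(n)(p^t-1)$. After inserting these values we drop the condition $p\nmid2n$, which can only increase the sums. Hence
\begin{align*}
\mathcal L\rho_t(n)&\le\rho_t(n)\Big(\log n+D+\log x-\frac{1-x^{-t}}t+O(1)-L\Big),\\
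\mathcal L\tau_t(n)&\le\tau_t(n)\Big(D+\frac{x^t-1}t-\log x+O(x^t)-L\Big).
\end{align*}
Since $\log n+\log x=L$ and $x^t\tau_t(n)=\rho_t(n)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:w}]
On the interval $[2/L,1]$ we consider the nonnegative functions
$$a(t)=\frac1t-\frac2{Lt^2},\qquad b(t)=\frac2{Lt^2}.$$
For $n\in\mathcal N$ we define
$$u(n)=\frac1\lambda\int_{2/L}^1\big(a(t)\rho_t(n)+b(t)\tau_t(n)\big)\,dt,\qquad w_n=\frac{u(n)}{\varphi(n)},$$
and we put $u(n)=w_n=0$ for $n\notin\mathcal N$. We have $a+b=1/t$ and $\tau_t(n)\le\rho_t(n)\le\varphi(n)/n$, so $w_n\le1/n$. For $n>1$, the factor of $\rho_t(n)$ belonging to the least prime shows that also $\rho_t(n)\le2t\theta(n)\varphi(n)/n$. Therefore, for all $n\in\mathcal N$,
\begin{equation}\label{eq:u}u(n)\le\frac1\lambda\int_{2/L}^1\rho_t(n)\frac{dt}t\ll g_n\frac{\varphi(n)}n,\end{equation}
and so $w_n\ll v_n$.

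Let $n\in\mathcal N$. By \eqref{eq:cyc} we have $S_w(\Phi_n)\le\mathcal Lu(n)$. A direct computation shows that
$$-a'+\frac{b-a}t=0,\qquad-b'-Lb+\frac{a-b}t=-\frac1{t^2}.$$
Thus Lemma \ref{lem:ode} and integration by parts give
$$\lambda\mathcal Lu(n)\le\Big[a(t)\rho_t(n)+b(t)\tau_t(n)\Big]_{t=2/L}^{t=1}-\int_{2/L}^1\tau_t(n)\frac{dt}{t^2}+O\Big(\int_{2/L}^1\rho_t(n)\frac{dt}t\Big).$$
The value of the bracket at $t=1$ is at most $1\le\lambda g_n$. Moreover, $a(2/L)=0$ and $b(2/L)=L/2$. With \eqref{eq:u} we arrive at
\begin{equation}\label{eq:super}S_w(\Phi_n)\le-\frac L{2\lambda}\tau_{2/L}(n)+O(g_n)\qquad\text{for }n\in\mathcal N.\end{equation}
As $\tau_{2/L}(1)=e^{-2}>1/10$ and $g_1\le2$, this gives $S_w(\Phi_1)\le-L/(20\lambda)$.

Now let $n\le2K$ with $n\notin\mathcal N$. Then no multiple of $n$ lies in $\mathcal N$, and \eqref{eq:cyc} reads
$$S_w(\Phi_n)=\sum_{q|n}\Lambda(q)u(n/q).$$
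For a prime power $q$ we have $u(n/q)\le\varphi(n/q)q/n\le2\varphi(n)/n$. So the sum is at most $2\varphi(n)(\log n)/n$, which settles the range $K<n\le2K$.

For $n\le K$ the sum vanishes unless $n=p^jk$ with $k\in\mathcal N$ and $p\nmid k$, where $j\ge1$ if $p=2$ and $j\ge2$ if $p$ is odd. In this case it is at most $(u(k)+u(pk))\log p\ll g_k\log p$. The sum of $(\log p)^2/\varphi(p^j)$ over these prime powers converges. Together with \eqref{eq:super} and \eqref{eq:g2} we conclude that
$$\sum_{2\le n\le K}\frac{\max\{0,S_w(\Phi_n)\}^2}{\varphi(n)}\ll\sum_{k\in\mathcal N}\frac{g_k^2}{\varphi(k)}\ll\frac L{\lambda^2}.\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{Am95} F. Amoroso, \textit{Polynomials with prescribed vanishing at roots of unity}, Boll. Un. Mat. Ital. B (7) 9, pp. 1021--1042, 1995
\bibitem{Am96} F. Amoroso, \textit{Algebraic numbers close to 1 and variants of Mahler's measure}, J. Number Theory 60, pp. 80--96, 1996
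\bibitem{Ap} T. M. Apostol, \textit{Resultants of cyclotomic polynomials}, Proc. Amer. Math. Soc. 24, pp. 457--462, 1970
\bibitem{BM} R. Baker and D. Masser, \textit{Galois distribution on tori -- a refinement, examples, and applications}, International Mathematics Research Notices, 2022
\bibitem{BV} E. Bombieri and J. D. Vaaler, \textit{Polynomials with low height and prescribed vanishing}, In: Analytic Number Theory and Diophantine Problems, Progr. Math. 70, pp. 53--73, Birkh\"auser, 1987
\bibitem{BMN} Y. Bugeaud, M. Mignotte and F. Normandin, \textit{Nombres alg\'ebriques de petite mesure et formes lin\'eaires en un logarithme}, C. R. Acad. Sci. Paris 321, pp. 517--522, 1995
\bibitem{Do} E. Dobrowolski, \textit{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34, pp. 391--401, 1979
\bibitem{Du95} A. Dubickas, \textit{On algebraic numbers of small measure}, Lithuanian Math. J. 35, pp. 333--342, 1995
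\bibitem{Du98} A. Dubickas, \textit{On algebraic numbers close to 1}, Bull. Austral. Math. Soc. 58, pp. 423--434, 1998
\bibitem{FRL} C. Favre and J. Rivera-Letelier, \textit{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335, pp. 311--361, 2006
\bibitem{FS} M. Fekete and G. Szeg\H o, \textit{On algebraic equations with integral coefficients whose roots belong to a given point set}, Math. Z. 63, pp. 158--172, 1955
\bibitem{Fr} L. Frey, \textit{Explicit small heights in infinite non-abelian extensions}, Acta Arith. 199, pp. 111--133, 2021
\bibitem{Ho} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer, 1983
\bibitem{Mi} M. Mignotte, \textit{Approximation des nombres alg\'ebriques par des nombres alg\'ebriques de grand degr\'e}, Ann. Fac. Sci. Toulouse Math. (5) 1, pp. 165--170, 1979
\bibitem{MW} M. Mignotte and M. Waldschmidt, \textit{On algebraic numbers of small height: linear forms in one logarithm}, J. Number Theory 47, pp. 43--62, 1994
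\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \textit{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007
\bibitem{Sch} G. Schefer, \textit{A note on logarithmic equidistribution}, arXiv preprint, 2023
\bibitem{TV} V. Totik and P. P. Varj\'u, \textit{Polynomials with prescribed zeros and small norm}, Acta Sci. Math. (Szeged) 73, pp. 593--611, 2007
\end{thebibliography}
\end{document}
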